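\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{rmrk}[thrm]{Remark}
\newtheorem{dfn}[thrm]{Definition}
\newtheorem*{hyp}{HYPOTHESIS}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\La}{\mathcal L}
\newcommand{\D}{\mathcal D}
\newcommand{\ve}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[A short proof of Carleman estimates]{A short proof of Carleman estimates and quantitative uniqueness for variable coefficient Baouendi-Grushin operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Bourgain-Kenig type bound on the vanishing order that Banerjee and Manna obtained for Baouendi-Grushin operators with intrinsically Lipschitz coefficients. The coefficients are handled through two pointwise bounds on a single vector, and one multiplier produces the whole Carleman estimate, including its gradient term. No third derivatives of the gauge, interpolation or three-ball inequality are needed. The same computation gives their uniqueness theorems for $C^1$ potentials, sublinear equations and Hardy potentials.
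\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $x=(z,t)\in\R^m\times\R^k$, $N=m+k$ and $\gamma>0$. This note concerns unique continuation for
\begin{equation}\label{op}
\La=\sum_{i,j=1}^N X_i(a_{ij}X_j),\qquad X=(X_1,\dots,X_N)=(\nabla_z,\,|z|^\gamma\nabla_t),
\end{equation}
where the matrix $A=[a_{ij}]$ is symmetric, uniformly elliptic, and Lipschitz in the intrinsic sense \eqref{H} below. The choice $A=I$ gives the Baouendi-Grushin operator $\Delta_z+|z|^{2\gamma}\Delta_t$, which degenerates on $\{z=0\}$.

For uniformly elliptic operators with Lipschitz coefficients, strong unique continuation goes back to \cite{AKS}. Bourgain and Kenig \cite{BK}, using a Carleman estimate of Escauriaza and Vessella \cite{EV}, showed that a normalized solution of $\Delta u=Vu$ vanishes to order at most $C(1+\|V\|_\infty^{2/3})$. Davey \cite{D} has since proved such bounds with frequency functions.

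In the degenerate setting, strong unique continuation was proved by Garofalo \cite{G} for $A=I$, and by Garofalo and Vassilev \cite{GV} for variable $A$. The Bourgain-Kenig bound is due to Banerjee, Garofalo and Manna \cite{BGM} for $A=I$, and to Banerjee and Manna \cite{BM} in general. The Carleman estimate of \cite{BM} is also the input for the recent variable coefficient theorem in \cite{BG2}.

The proof in \cite{BM} has four ingredients: a list of estimates from \cite{G,GV} for a vector field $F$, an eight-case computation of the third derivatives of the gauge $\rho$, an interpolation argument to recover the gradient, and the three-ball argument of \cite{BGM}. We prove the same theorem without them, as follows.
\begin{enumerate}
\item We replace $F$ by a multiple $Y$ that has no variable coefficient in its denominator. It differs from the generator of dilations by $\sum w_iX_i$, where $w$ is linear in $A-I$. The bounds $|w|\le C\rho|z|$ and $|Xw|\le C\rho$ can be read off from \eqref{H}, and the geometric estimates follow in a few lines.
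\item The error in the Laplacian of the weight is absorbed as it stands. It is never differentiated, so third derivatives do not occur.
\item We divide the multiplier by the slope of the weight. The Rellich identity then gives the full gradient with the favourable sign, so there is nothing to interpolate.
\end{enumerate}
One cutoff then yields the vanishing order.

The theorems are those of \cite{BM}; our contribution is the proof. Lemma \ref{geo} is the counterpart for $Y$ of the estimates in \cite{GV}, where $F$ is likewise compared with the generator of dilations. The use of a Rellich identity follows \cite{BGM,BM}. In the uniformly elliptic case the normalization in (3) is that of \cite{EV}, see also \cite{NRT}, and the cutoff argument is classical. No result of these papers is assumed below.

Section \ref{pre} contains the two lemmas we need and the statements, and Section \ref{mn} contains the proofs. The Appendix supplies an approximation step, which requires some care because the Carleman weight is singular on $\{z=0\}$.

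\section{Notations and preliminary results}\label{pre}

Functions are real valued, repeated indices are summed, and $\nabla$ is the Euclidean gradient. We allow $k=0$, which is the uniformly elliptic case. Put
\[
\rho=\big(|z|^{2\gamma+2}+(\gamma+1)^2|t|^2\big)^{\frac1{2\gamma+2}},\qquad
\psi=\frac{|z|^{2\gamma}}{\rho^{2\gamma}}\le1,\qquad Q=m+(\gamma+1)k,
\]
and $B_r=\{\rho<r\}$. We write $s=\log\rho$, and \emph{a prime always means $d/ds$}. The dilations $(z,t)\mapsto(az,a^{\gamma+1}t)$ are generated by
\[
Z=z\cdot\nabla_z+(\gamma+1)t\cdot\nabla_t=\zeta_iX_i,\qquad \zeta=\big(z,\,(\gamma+1)|z|^{-\gamma}t\big).
\]
Direct computation gives the identities of \cite{G}:
\begin{equation}\label{basic}
Xs=\psi\rho^{-2}\zeta,\qquad |\zeta|=\rho\,\psi^{-1/2},\qquad \dv Z=Q,\qquad [X_l,Z]=X_l .
\end{equation}
We assume that $A$ is symmetric and $\lambda I\le A\le\lambda^{-1}I$, and we write $B=A-I=[b_{ij}]$.

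\begin{hyp}
There is $\Lambda>0$ such that in $B_1$
\begin{equation}\label{H}\tag{H}
|b_{ij}|\le\begin{cases}\Lambda\rho,& i,j\le m,\\ \Lambda|z|\psi^{1/2},&\text{otherwise},\end{cases}
\qquad\quad
|X_lb_{ij}|\le\begin{cases}\Lambda,& i,j,l\le m,\\ \Lambda\psi^{1/2},&\text{otherwise}.\end{cases}
\end{equation}
\end{hyp}

The hypothesis in \cite{BM} consists of \eqref{H} and a stronger bound on $X_lb_{ij}$ for $l>m$, $\max\{i,j\}>m$, which we do not need. Note that \eqref{H} gives $|\nabla A|\le C\rho^{-\gamma}$, so $A$ is locally Lipschitz away from the origin. A constant is \emph{universal} if it depends only on $m,k,\gamma,\lambda,\Lambda$. Unless stated otherwise, $c$, $C$ and the constants in $O(\cdot)$ are universal.

Define
\[
\Gamma(f,h)=\langle AXf,Xh\rangle,\quad \Gamma(f)=\Gamma(f,f),\quad \mu=\Gamma(\rho),\quad \kappa=\mu/\psi,\quad Y=(A\zeta)_iX_i .
\]
The field used in \cite{GV,BM} is $F=Y/\kappa$. By \eqref{basic},
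\begin{equation}\label{Y}
\Gamma(s,f)=\psi\rho^{-2}\,Yf,\qquad Ys=\kappa\in[\lambda,\lambda^{-1}],\qquad \psi^{1/2}|Yf|\le C\rho|Xf| .
\end{equation}

\begin{lemma}\label{geo}
Almost everywhere in $B_1$,
\begin{itemize}
\item[(i)] $\dv Y=Q+O(\rho)$, \ $\kappa=1+O(\rho)$, \ $Y\psi=O(\rho)\psi$, \ $Y\mu=O(\rho)\mu$;
\item[(ii)] $Y\Gamma(f)=2\Gamma(f,Yf)-2\Gamma(f)+O(\rho)\Gamma(f)$ for $f\in H^2_{loc}(\{z\ne0\})$.
\end{itemize}
The last term in (ii) is a quadratic form in $Xf$ whose coefficients do not depend on $f$.
\end{lemma}

\begin{proof}
Write $Y=Z+W$, where $W=w_iX_i$ and $w_i=b_{ij}\zeta_j$. For every $i$ we have
\[
\begin{array}{lllll}
j\le m:&|\zeta_j|\le|z|,&|X\zeta_j|\le1,&|b_{ij}|\le\Lambda\rho,&|Xb_{ij}|\le C,\\[3pt]
j>m:&|\zeta_j|\le\rho\psi^{-1/2},&|X\zeta_j|\le C\rho\psi^{-1/2}/|z|,&|b_{ij}|\le\Lambda|z|\psi^{1/2},&|Xb_{ij}|\le C\psi^{1/2}.
\end{array}
\]
Multiplying within each row, we obtain
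\begin{equation}\label{w}
|w|\le C\rho|z|,\qquad |Xw|\le C\rho .
\end{equation}
Thus $|Wf|\le C\rho|z||Xf|$ and $\dv W=X_iw_i=O(\rho)$. Moreover $YA=O(\rho)$, because $|XA|\le C$ and, for $l>m$, $|X_lA|\le C\psi^{1/2}$.

Let $\nu=\zeta/|\zeta|$. Then $\kappa=\langle A\nu,\nu\rangle=1+O(\rho)$. Both $\psi$ and $\nu$ are dilation invariant, so $Z$ annihilates them. Next, $|X\log\psi|=2\gamma|X\log|z|-Xs|\le4\gamma/|z|$. Also $\nu=\xi/|\xi|$ with $\xi=(|z|^\gamma z,(\gamma+1)t)$, so $|X\nu|\le C|X\xi|/|\xi|\le C|z|^\gamma\rho^{-\gamma-1}\le C/|z|$. Hence $Y\psi=O(\rho)\psi$ and $Y\nu=O(\rho)$. It follows that $Y\kappa=O(\rho)$, which proves (i).

Up to sign, the only nonzero brackets of the fields $X_l$ are $[X_i,X_{m+j}]=\gamma z_i|z|^{-2}X_{m+j}$, $i\le m$. So \eqref{basic} and \eqref{w} give
\[
[X_l,Y]f=X_lf+(X_lw_i)X_if+w_i[X_l,X_i]f=X_lf+O(\rho)|Xf| .
\]
Inserting this in $Y\Gamma(f)=2\langle AXf,YXf\rangle+\langle(YA)Xf,Xf\rangle$ proves (ii).
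\end{proof}

The set $\{z=0\}$ contributes nothing when we integrate by parts along $Y$. Precisely, suppose that $f\in L^1$ has compact support in $B_1\setminus\{0\}$, and that $\dv(fY)$, computed on $\{z\neq0\}$, is integrable. Then $\int\dv(fY)=0$. To see this, insert a cutoff $\eta(|z|/\sigma)$ vanishing near $z=0$, use $Y|z|=O(|z|)$, and let $\sigma\to0$.

For a function $h$ of $s$, Lemma \ref{geo}(i) and \eqref{Y} give
\begin{gather}
\dv(h\phi Y)=\phi\,\big[\kappa h'+(Q+O(\rho))h\big],\qquad \phi\in\{1,\psi,\mu\},\label{div}\\
\La h=\dv(h'\psi\rho^{-2}Y)=\psi\rho^{-2}\big[\kappa h''+(Q-2+O(\rho))h'\big].\label{rad}
\end{gather}

\begin{dfn}
$S^{2,2}(B_1)$ consists of the $u$ for which $u$, $X_iu$ and $X_iX_ju$ are in $L^2(B_1)$. The class $\D$ consists of the $v$ with compact support in $B_1\setminus\{0\}$ for which $v$, $Xv$, $X\nabla_zv$ and $\psi^{-1/2}\La v$ are in $L^2$.
\end{dfn}

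Derivatives are weak, so our $S^{2,2}$ contains the completion of smooth functions used in \cite{BM}. In the identity $\int\varphi\La v=-\int\Gamma(v,\varphi)$ we may take any compactly supported $\varphi$ with $\varphi,X\varphi\in L^2$; mollify first in $t$ and then in $z$. Since $\rho$ is $C^2$ away from the origin, \eqref{Y} and \eqref{rad} show that $\D$ is preserved under multiplication by $C^2$ functions of $s$.

\begin{lemma}[Rellich identity]\label{rel}
If $v\in\D$ and $g$ is a $C^1$ function of $s$, then
\begin{equation}\label{re}
2\int g\,Yv\,\La v=\int\Big\{\big[\kappa g'+(Q-2+O(\rho))g\big]\Gamma(v)-2g'\psi\rho^{-2}(Yv)^2\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
Call $T(v)$ the integrand on the right. It is a quadratic form in $Xv$ with locally bounded coefficients. If $v\in H^2(\R^N)$, then Lemma \ref{geo}(ii), \eqref{div} and $\Gamma(g,v)=g'\psi\rho^{-2}Yv$ give
\begin{equation}\label{pt}
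\dv\big(g\,\Gamma(v)\,Y\big)=2\Gamma(v,gYv)+T(v),
\end{equation}
and \eqref{re} follows by integration. The passage to general $v\in\D$ is in the Appendix.
\end{proof}

\subsection{Statement of the main results}

The following is the main theorem of \cite{BM} (Theorem 2.12 in the arXiv version).

\begin{thrm}\label{main}
There is a universal $R_0\in(0,1/2]$ with the following property. Let $u\in S^{2,2}(B_1)$ satisfy $|u|\le1$ and
\[
\La u=Vu,\qquad |V|\le K\psi,
\]
and suppose that $\theta=\int_{B_{R_0/4}}u^2\psi>0$. Then for $0<r<R_0/9$,
\begin{equation}\label{order}
\|u\|_{L^\infty(B_r)}\ge C_1\Big(\frac r{R_0}\Big)^{C_2(K^{2/3}+1)},
\end{equation}
where $C_1=c\sqrt\theta$ and $C_2=C+\log(|B_1|/\theta)$.
\end{thrm}

The other three uniqueness theorems of \cite{BM} need only small additions to the proof. For the sublinear one, let $f(x,y)$ be continuous on $B_1\times[-1,1]$, put $G(x,y)=\int_0^yf(x,\tau)\,d\tau$, and assume that for some $q\in(1,2)$ and $d\in(0,1)$,
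\begin{equation}\label{f}
0\le yf(x,y)\le qG(x,y),\qquad |\nabla_xG|\le KG,\qquad |f(x,y)|\le K|y|^d .
\end{equation}

\begin{thrm}\label{more}
Let $u\in S^{2,2}(B_1)$ and $|u|\le1$.
\begin{itemize}
\item[(i)] If in Theorem \ref{main} also $|FV|\le K\psi$, then \eqref{order} holds with $K^{1/2}$ in place of $K^{2/3}$.
\item[(ii)] If $-\La u=\psi f(x,u)+Vu$ with \eqref{f} and $|V|\le K\psi$, and $\int_{B_r}u^2\psi=O(r^\ell)$ as $r\to0$ for every $\ell>0$, then $u\equiv0$.
\item[(iii)] If $\La u=Vu$ with $|V|\le K\psi\rho^{-2}$, and $\int_{B_r}u^2\psi=O(e^{-\ell(\log r)^2})$ as $r\to0$ for every $\ell>0$, then $u\equiv0$.
\end{itemize}
In (ii) and (iii) the constants in $O(\cdot)$ may depend on $u$ and $\ell$.
\end{thrm}

\section{Proof of the main results}\label{mn}

\subsection*{Proof of Theorem \ref{main}}

We begin with a Carleman estimate. Leaving the weight unspecified keeps the formulas short.

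\begin{thrm}\label{carl}
There is a universal $M\ge1$ with the following property. Let $R\le1$, and let $\Phi$ be a $C^2$ function of $s<\log R$ such that $p=\Phi'$ and $\delta=-p'/p$ satisfy
\begin{equation}\label{wt}
p\ge M,\qquad M\rho\le\delta\le1 .
\end{equation}
Then for every $u\in\D$ supported in $B_R$,
\begin{equation}\label{C}
\int\rho^{-Q}e^{-2\Phi}|p'|\Big(\mu u^2+\frac{\rho^2}{p^2}\Gamma(u)\Big)\le6\int\rho^{4-Q}e^{-2\Phi}\,\frac{(\La u)^2}{p^2\psi}.
\end{equation}
\end{thrm}

\begin{proof}
Let $v=e^{-\Phi}u\in\D$. Then $e^{-\Phi}\La u=\La v+2\Gamma(\Phi,v)+(\Gamma(\Phi)+\La\Phi)v$. By \eqref{Y}, \eqref{rad} and $\rho\le\delta$, this reads
\begin{equation}\label{conj}
e^{-\Phi}\La u=\La v+\frac p{\rho^2}\Big[2\psi Yv+(p+Q-2)\mu v+O(\delta)\psi v\Big].
\end{equation}
Multiply by $2gYv$, where $g=\rho^{2-Q}/p$, and integrate. Since $g'=(2-Q+\delta)g$, Lemma \ref{rel} gives
\[
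2\int gYv\,\La v=\int\rho^{-Q}\Big[(\delta+O(\rho))\frac{\rho^2}p\Gamma(v)+O\Big(\frac1p\Big)\psi(Yv)^2\Big].
\]
The three terms in the bracket of \eqref{conj} contribute, in order,
\begin{gather*}
4\int\rho^{-Q}\psi(Yv)^2,\\
\int\rho^{-Q}(p+Q-2)\mu\,Y(v^2)=\int\rho^{-Q}(\delta+O(\rho))\,p\mu v^2,\\
\int\rho^{-Q}O(\delta)\psi\,vYv\ge-\int\rho^{-Q}\big[\psi(Yv)^2+C\delta\mu v^2\big].
\end{gather*}
In the middle line we integrated by parts, using \eqref{div} and $p'=-\delta p$. If $M$ is large, then by \eqref{wt} we have $\delta+O(\rho)\ge\frac34\delta$, $|O(1/p)|\le1$ and $C\le p/4$. Adding the four contributions, we obtain
\begin{equation}\label{key}
2\int gYv\;e^{-\Phi}\La u\ge\int\rho^{-Q}\Big[2\psi(Yv)^2+\frac{|p'|}2\Big(\mu v^2+\frac{\rho^2}{p^2}\Gamma(v)\Big)\Big].
\end{equation}
The left side is at most $\int\rho^{-Q}\big[\psi(Yv)^2+\rho^4e^{-2\Phi}(\La u)^2/(p^2\psi)\big]$. Finally, $e^{-\Phi}Xu=Xv+pvXs$ gives $e^{-2\Phi}\Gamma(u)\le2\Gamma(v)+2p^2\rho^{-2}\mu v^2$, and \eqref{C} follows.
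\end{proof}

One choice of $\Phi$ recovers \cite[Theorem 3.1]{BM}.

\begin{cor}\label{cor}
For $\ve\in(0,1)$ there are $R\in(0,1]$ and $C$, depending only on $\ve$ and the universal constants, such that for $\alpha\ge2(M+Q)$ and $u\in\D$ supported in $B_R$,
\begin{equation}\label{est}
\int\rho^{-2\alpha}e^{2\alpha\rho^\ve}\Big(\alpha^3\rho^{\ve-4}\mu u^2+\alpha\rho^{\ve-2}\Gamma(u)\Big)\le C\int\rho^{-2\alpha}e^{2\alpha\rho^\ve}\frac{(\La u)^2}\mu .
\end{equation}
\end{cor}

\begin{proof}
Take $\Phi=(\alpha+2-Q/2)s-\alpha\rho^\ve$, so that $p'=-\alpha\ve^2\rho^\ve$. If $R^\ve\le1/4$, then $\alpha/2\le p\le2\alpha$ and $\ve^2\rho^\ve/2\le\delta\le1$. So \eqref{wt} holds once also $R^{1-\ve}\le\ve^2/(2M)$. Now multiply \eqref{C} by $\alpha^2$.
\end{proof}

A function in $S^{2,2}$ with compact support in $B_R\setminus\{0\}$ belongs to $\D$ whenever the right side of \eqref{est} is finite. Thus \eqref{est} holds for all such functions.

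\begin{proof}[Proof of Theorem \ref{main}]
Take $\ve=1/2$ and $R_0=R/2$ in Corollary \ref{cor}. The weight in \eqref{est} is then $\omega^{2\alpha}$, where $\omega(\rho)=\rho^{-1}e^{\sqrt\rho}$ is decreasing on $(0,1]$.

Let $\chi$ be a smooth function of $s$ with $0\le\chi\le1$ and $|\chi'|+|\chi''|\le C$, equal to $1$ for $r/2\le\rho\le R_0/2$ and to $0$ outside $r/4\le\rho\le R_0$. Then $\chi u\in\D$ and
\[
\La(\chi u)=V\chi u+\mathcal R,\qquad \mathcal R=2\Gamma(\chi,u)+u\La\chi .
\]
The remainder $\mathcal R$ is supported in the two annuli $\Sigma_\sigma=\{\sigma/2\le\rho\le\sigma\}$ with $\sigma=r/2$ and $\sigma=R_0$. By \eqref{Y} and \eqref{rad}, $\mathcal R^2/\psi\le C(\rho^{-2}|Xu|^2+\rho^{-4}\psi u^2)$.

Test the equation with $\eta^2u$, where $\eta$ is a function of $s$ with $|\eta|+|\eta'|\le C$, equal to $1$ on $\Sigma_\sigma$ and supported in $\sigma/4<\rho<2\sigma$. This gives the Caccioppoli inequality $\int\eta^2\Gamma(u)\le C\int(\Gamma(\eta)+|V|\eta^2)u^2$. Since $\Gamma(\eta)\le C\psi\rho^{-2}$, we conclude that
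\begin{equation}\label{cac}
\int_{\Sigma_\sigma}\frac{\mathcal R^2}\psi\le C(1+K)\,\sigma^{-4}\int_{B_{2\sigma}}u^2\psi .
\end{equation}

Apply \eqref{est} to $\chi u$ with $\alpha\ge C(1+K^{2/3})$. Then $\alpha^3$ dominates both $K^2$ and $1+K$. So the term $V\chi u$ is absorbed on the left, and \eqref{cac} yields
\[
\int\omega^{2\alpha}\chi^2u^2\psi\le C\,\omega(r/4)^{2\alpha}r^{-4}\int_{B_r}u^2\psi+C\,\omega(R_0/2)^{2\alpha}\int_{B_1}u^2\psi .
\]
The left side is at least $\omega(R_0/4)^{2\alpha}\big(\theta-\int_{B_r}u^2\psi\big)$. Furthermore,
\[
\frac{\omega(r/4)}{\omega(R_0/4)}\le\frac{R_0}r,\qquad
\frac{\omega(R_0/2)^2}{\omega(R_0/4)^2}=\frac14e^{(\sqrt2-1)\sqrt{R_0}}<e^{-1}.
\]
Therefore
\begin{equation}\label{fin}
\theta\le C\Big(\frac{R_0}r\Big)^{2\alpha+4}\int_{B_r}u^2\psi+Ce^{-\alpha}\int_{B_1}u^2\psi .
\end{equation}
Since $|u|\le1$, we have $\theta\le\int_{B_1}u^2\psi\le|B_1|$. Choose $\alpha=C(1+K^{2/3})+\log(|B_1|/\theta)$ with $C$ large. The last term in \eqref{fin} is then at most $\theta/2$, and so
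\[
|B_1|\,\|u\|_{L^\infty(B_r)}^2\ge\int_{B_r}u^2\psi\ge c\,\theta\,(r/R_0)^{2\alpha+4}.
\]
This proves \eqref{order}.
\end{proof}

\subsection*{Proof of Theorem \ref{more}}

Nothing in this subsection is needed for Theorem \ref{main}. The way of treating the extra term comes from \cite{Bk} in (i), a result first proved in \cite{BG1}, and from \cite{Ru,BGM} in (ii). The weight in (iii) is essentially that of \cite{Reg}. All three were adapted to $\La$ in \cite{BM}.

\begin{rmrk}\label{extra}
In the proof of Theorem \ref{carl}, suppose that $\psi^{-1/2}E\in L^2$ and
\[
I(E):=2\int gYv\;e^{-\Phi}E\ge-\frac14\int\rho^{-Q}\delta p\,\mu v^2 .
\]
Adding this to \eqref{key} shows that \eqref{C}, with $12$ in place of $6$, holds for $\La u+E$ in place of $\La u$. Hence so does \eqref{est}.
\end{rmrk}

\begin{proof}[Proof of (i)]
For $u\in\D$ and $E=-Vu$, integration by parts and $YV=\kappa FV$ give
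\[
I(E)=\int v^2\dv(gVY)\ge-CK\int\rho^{2-Q}p^{-1}\mu v^2 .
\]
As $\rho^2\le\delta$, Remark \ref{extra} applies when $p^2\ge CK$. So \eqref{est} holds for $\La-V$ when $\alpha\ge C(1+K^{1/2})$. The proof of Theorem \ref{main} now applies unchanged, with no potential term left to absorb.
\end{proof}

\begin{proof}[Proof of (ii)]
Here constants may depend on $K,q,d$. First let $u\in\D$ with $|u|\le1$, and put $E=\psi f(x,u)$. We have $Yv=e^{-\Phi}(Yu-p\kappa u)$ and $f(x,u)Yu=Y[G(x,u)]+O(1)G(x,u)$. Integrating by parts with \eqref{div}, we get
\[
I(E)=2\int g\,e^{-2\Phi}\psi\,\big[p\kappa\,(2G-uf)+O(1)G\big].
\]
This is nonnegative for large $p$, because $2G-uf\ge(2-q)G\ge0$. So for large $\alpha$, \eqref{est} holds with $\La u+\psi f(x,u)$ in place of $\La u$.

Now let $u$ be the given solution, and apply this estimate to $\chi u$. The remainder $\mathcal R$ acquires the term $\psi\,(f(x,\chi u)-\chi f(x,u))=O(\psi|u|^d)$, which is supported in the same two annuli. Since $u^2\le|u|^{1+d}\le|u|^{2d}$, the bounds \eqref{cac} and \eqref{fin} hold with $|u|^{2d}$ in place of $u^2$ on their right sides. By H\"older's inequality, $\int_{B_r}|u|^{2d}\psi=O(r^\ell)$ for every $\ell$. Letting $r\to0$ and then $\alpha\to\infty$ gives $u=0$ in $B_{R_0/4}$.

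It remains to spread the zero set. Near a point with $z\ne0$ the equation is uniformly elliptic with Lipschitz coefficients, and an affine change of variables turns it into the case $k=0$ of (ii). By what we have just proved, if $u$ vanishes near such a point, then it vanishes on a ball about that point whose radius is locally uniform. So the interior of $\{u=0\}$ is relatively closed in $B_1\setminus\{z=0\}$. Each component of this set meets $B_{R_0/4}$, and hence $u\equiv0$.
\end{proof}

\begin{proof}[Proof of (iii)]
Take $\Phi=-\beta s^2/2-\log|s|$ with $\beta\ge1$. For $s\le-2$ we have $\beta|s|\le p\le2\beta|s|$ and $\beta/2\le-p'\le\beta$, so that $1/(4|s|)\le\delta\le1/|s|$. Thus \eqref{wt} holds for a small universal $R$, and \eqref{C} gives, for $u\in\D$ supported in $B_R$,
\[
\int\rho^{-Q}e^{\beta s^2}\big(\beta^3s^2\mu u^2+\beta\rho^2\Gamma(u)\big)\le C\int\rho^{4-Q}e^{\beta s^2}\frac{(\La u)^2}\mu .
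\]
This contains the Regbaoui type estimate of \cite{BM}. Apply it to $\chi u$, where $u$ is the given solution and now $R_0=R/2$. For large $\beta$ the potential is absorbed, and \eqref{cac} remains valid for $|V|\le K\psi\rho^{-2}$. Hence
\[
\int e^{\beta s^2}\chi^2u^2\psi\le Cr^{-Q}e^{\beta(\log(r/4))^2}\int_{B_r}u^2\psi+Ce^{\beta(\log(R_0/2))^2}.
\]
The first term on the right tends to $0$ with $r$. Letting $\beta\to\infty$ afterwards gives $u=0$ in $B_{R_0/4}$. The zero set spreads as in (ii), with $f=0$.
\end{proof}

\section{Appendix}

\begin{proof}[End of the proof of Lemma \ref{rel}]
We use Friedrichs' commutator argument \cite{Fr} in the variable $t$ alone. Norms are those of $L^2$, and constants may depend on $v$ and $g$.

Let $J$ be convolution in $t$ with an even mollifier of small width $\sigma$, and put $v_\sigma=Jv$. The operator $J$ commutes with $X$, with $\nabla_z$ and with multiplication by $|z|^{\pm\gamma}$. Also $\sigma\|\nabla_tJh\|\to0$ as $\sigma\to0$, for every $h\in L^2$. Since $v,Xv,X\nabla_zv\in L^2$, it follows that $v_\sigma\in H^2(\R^N)$ and
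\[
\|\nabla v_\sigma\|+\|X\nabla v_\sigma\|=o(1/\sigma).
\]
By \eqref{w}, the Euclidean coefficients of $gY$ are continuous and have bounded $X$-derivatives near the support of $v$. So $\varphi=gYv_\sigma$ is an admissible test function, and $\|X\varphi\|=o(1/\sigma)$.

As $A$ is Lipschitz near the support of $v$, we have $\|J(AXv)-AXv_\sigma\|\le C\sigma$. Testing $\La v$ against $J\varphi$ and integrating \eqref{pt} for $v_\sigma$, we therefore find
\[
2\int\varphi\,J\La v=-2\int\langle J(AXv),X\varphi\rangle=-2\int\Gamma(v_\sigma,\varphi)+o(1)=\int T(v_\sigma)+o(1).
\]
The right side tends to $\int T(v)$, because $Xv_\sigma\to Xv$ in $L^2$. On the left, $|z|^\gamma\varphi\to|z|^\gamma gYv$ in $L^2$ by \eqref{Y}, and $|z|^{-\gamma}J\La v=J(|z|^{-\gamma}\La v)\to|z|^{-\gamma}\La v$ in $L^2$. So the left side tends to $2\int gYv\,\La v$, which proves \eqref{re}.
\end{proof}

\end{document}
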